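\documentclass[aip, reprint]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Anchored training: reaching the all-force optimum of neural network potentials at the step cost of energy training}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work, we introduce anchored training, a scheme for fitting descriptor-based neural network potentials to all the forces of a data set without storing the descriptor Jacobians or recomputing them at each step. Force training is replaced by a short sequence of fits, each of which keeps three descriptor-sized vectors per atom and has a step cost independent of the number of neighbors. Consider any network with analytic activations and bounded weights, trained on $n$ independently sampled structures with arbitrary labels. We prove that, for large $n$ and with high probability, $T$ globally solved fits reach the global minimum of the all-force loss up to a fraction $(Cn^{-1/2}\ln n)^T$ of the initial gap. The result is either one network or the average of two. Neither convexity, uniqueness of the minimum nor a good starting point is required, and the errors of inexact fits do not accumulate. In contrast, discarding a fixed share of the forces can leave an excess loss of order $1/n$. For arbitrary data sets, we give a version with explicit constants in which the remaining error is inversely proportional to the number of averaged networks. The results are theoretical, and no numerical tests are reported.
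\end{abstract}

\maketitle

\section{Introduction}

Machine learning potentials (MLPs) of the Behler-Parrinello type\cite{bp} owe much of their low training cost to the fact that the atomic descriptors can be computed once and reused in every epoch. This advantage is largely lost when forces are fitted. A force prediction requires the derivatives of each descriptor with respect to all neighboring atoms, and these are hundreds of times more numerous than the descriptors themselves.

The ænet-PyTorch code of López-Zorrilla et al.\cite{aenetpt} precomputes these derivatives and processes them on graphics processing units. Its authors identified memory as the main obstacle, and found empirically that keeping the forces of $10\%$ to $20\%$ of the structures gives nearly the best accuracy. Other work follows three directions. The first is to choose the subset more carefully, for instance with leverage scores\cite{baghishov,khosravi} or model responses.\cite{bi} The second is to compress derivative labels, through displaced structures\cite{cooper} or random projections.\cite{czarnecki,rodriguez} Both directions change the function being minimized, unless the subset or the projections are continually renewed. The third is to keep all forces and evaluate them more efficiently, with analytic gradients,\cite{torchnep} derivatives recomputed on demand,\cite{runner} or moment factorizations.\cite{nagai} The loss is then exact, but every step has to visit all the neighbors of every atom in the batch.

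Here we show that the exact optimum and a neighbor-free training step can be obtained together. The neighbor lists are needed only between fits, and $O(\log 1/\epsilon)$ fits reduce the gap to the global all-force optimum by a factor $\epsilon$.

Several ingredients are known. Smith et al.\cite{smith} observed that the gradient of the force loss is a derivative along the force residual, which they recompute at every step. Combining an exact linear term with a randomly projected quadratic term is the iterative Hessian sketch of Pilanci and Wainwright,\cite{ihs} and related surrogates appear in distributed\cite{dane} and stochastic\cite{lavington} optimization. The guarantees for that sketch cover convex constraint sets\cite{ihs} and linear models with weakly nonconvex penalties.\cite{yang} Those for projected gradient descent on nonconvex sets rely on bounded concavity and a nearby starting point.\cite{barber} The predictions of a neural network need not satisfy any of these conditions. We remove them by averaging networks, an idea taken from the star\cite{audibert} and Q-aggregation\cite{dai} estimators, which assume access to the exact loss. To our knowledge, the resulting geometric convergence to the global optimum of a sketched problem over an arbitrary model class is new, as is its consequence for force training.

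\subsection{Machine learning potentials}

Consider $n$ structures. Atom $i$ of structure $s$ has a descriptor $\sigma_{si}\in\mathbb{R}^D$, such as the Chebyshev descriptor,\cite{chebyshev} and contributes an energy $E_\text{at}(\sigma_{si};\theta)$. The vector $\theta\in\Theta\subset\mathbb{R}^p$ collects the weights of the networks of all elements. The total energy and the vector of all $3N_s$ force components are
\begin{equation}\label{eq:model}
E_s=\sum_i E_\text{at}(\sigma_{si};\theta),\qquad
\mathbf{F}_s=-\sum_i J_{si}^{\mathsf T}\,g_{si}(\theta),
\end{equation}
where $g_{si}=\nabla_\sigma E_\text{at}(\sigma_{si};\theta)$ and $J_{si}=\partial\sigma_{si}/\partial\mathbf{R}_s$. If $Z$ atoms lie within the cutoff, $J_{si}$ has up to $3ZD$ nonzero entries.

The all-force loss is
\begin{align}
\cL(\theta)&=\frac1n\sum_{s}\Big[w_E(E_s-E_s^\text{REF})^2+w_F|\mathbf{F}_s-\mathbf{F}_s^\text{REF}|^2\Big]+h(\theta)\nonumber\\
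&=\|P(\theta)-y\|^2+h(\theta).\label{eq:loss}
\end{align}
Here $w_E\ge0$, $w_F>0$, and $h$ is any penalty, such as weight decay. The vector $P(\theta)$ lists all predicted energies and forces, scaled by $\sqrt{w_E/n}$ and $\sqrt{w_F/n}$, and $y$ lists the reference values in the same way.

A committee of networks $\theta_1,\dots,\theta_m$ predicts the average of their energies. It is again a conservative potential of the form of Eq.~\eqref{eq:model}, and its members share the descriptors. With $P_j=P(\theta_j)$ and a bar denoting the average over members, we define its loss as $\|\bar P-y\|^2+\bar h$. Expanding the squares gives the standard identity\cite{krogh}
\begin{equation}\label{eq:amb}
\|\bar P-y\|^2+\bar h=\frac1m\sum_j\cL(\theta_j)-V,\quad V=\frac1m\sum_j\|P_j-\bar P\|^2 .
\end{equation}

ænet-PyTorch minimizes $(1-\alpha)R_E+\alpha R_F+h$, where $R_E$ and $R_F$ are root mean squared errors. Our bounds carry over to this objective through the identity $R=R^2/2\tau+\tau/2-(R-\tau)^2/2\tau$. Choose $\tau_E,\tau_F>0$ and set $w_E=(1-\alpha)/2\tau_E$ and $w_F=\alpha/(6\bar N\tau_F)$, with $\bar N$ the mean number of atoms. An upper bound on the excess of $\cL$ over a network with errors $R_E^\circ,R_F^\circ$ then also bounds the excess of that objective, after adding
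\[
(1-\alpha)\frac{(R_E^\circ-\tau_E)^2}{2\tau_E}+\alpha\frac{(R_F^\circ-\tau_F)^2}{2\tau_F}.
\]
This term vanishes when the two scales are matched.

\section{Anchored training}

\subsection{Directional derivatives}

For a fixed vector $\mathbf{v}\in\mathbb{R}^{3N_s}$, Eq.~\eqref{eq:model} gives
\begin{equation}\label{eq:dir}
\mathbf{v}\cdot\mathbf{F}_s(\theta)=-\sum_i (J_{si}\mathbf{v})\cdot g_{si}(\theta).
\end{equation}
Once the $D$ numbers $J_{si}\mathbf{v}$ are stored for each atom, this projection can be evaluated exactly for every $\theta$, with no reference to the neighbors.

Let us fix a network $\theta_a$, the anchor, and write $\Delta=P(\theta)-P(\theta_a)$ and $r=P(\theta_a)-y$. Then
\begin{equation}\label{eq:expand}
\cL(\theta)-\cL(\theta_a)=2\langle r,\Delta\rangle+\|\Delta\|^2+h(\theta)-h(\theta_a).
\end{equation}
No linearization in $\theta$ has been made. The reference forces enter only through the first term, which requires a single projection per structure, along its force residual.

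The second term contains no labels, and it is the only one we approximate. For each structure we draw $K$ independent standard Gaussian vectors $\mathbf{v}_{sk}$, the probes, and define
\begin{equation}\label{eq:Q}
Q(\Delta)=\frac1n\sum_s\Big[w_E(\Delta E_s)^2+\frac{w_F}{K}\sum_{k=1}^K(\mathbf{v}_{sk}\cdot\Delta\mathbf{F}_s)^2\Big].
\end{equation}
An anchored fit with curvature $\omega>0$ is the minimization over $\Theta$ of
\begin{equation}\label{eq:S}
S(\theta)=2\langle r,\Delta\rangle+\omega Q(\Delta)+h(\theta)-h(\theta_a).
\end{equation}

\subsection{Anchored training implementation}\label{sec:impl}

The scheme takes a starting network $\theta_0$, a number of fits $T$ and a parameter $\delta\in(0,1/7)$. It has the following steps:
\begin{itemize}
\item \textbf{Setup}: Draw the probes once and store all $\sigma_{si}$ and $J_{si}\mathbf{v}_{sk}$.
\item \textbf{Refresh}: For the current network $\theta_t$, go through the structures one at a time. Compute the energy, the forces and their projections on the probes, and store $J_{si}(\mathbf{F}_s-\mathbf{F}_s^\text{REF})$. The Jacobians are then discarded.
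\item \textbf{Fit}: Obtain $\theta_{t+1}$ from an anchored fit with anchor $\theta_t$ and $\omega=1/(1+\delta)$, and return to the refresh.
\item \textbf{Output}: After $T$ fits and a final refresh, return the model with the lowest loss among $\theta_0,\dots,\theta_T$ and the two-member committees $\{\theta_t,\theta_{t+1}\}$.
\end{itemize}
The refreshes provide all the losses needed in the last step exactly. The output is therefore never worse than $\theta_0$, which may itself come from training on a subset of the forces.

The scheme stores $(K+2)D+O(1)$ numbers per atom. Since $S$ is a sum over structures plus the penalty, it can be minimized in batches. For fully connected networks, its value and gradient cost $O(p+KD)$ operations per atom by reverse-mode differentiation,\cite{griewank} compared with $O(p)$ for energy training. Neither count depends on $Z$.

Note that $\omega<1$, so the curvature is deliberately underestimated. This lets the fit move to a distant and better network. It can also make the fit overshoot, and the averaging step corrects for that.

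\section{Anchored training scaling}

Like an energy-only fit, an anchored fit is a nonconvex problem, and we do not claim that it can be solved globally in polynomial time. We instead fix a comparison network $\theta^\circ\in\Theta$, and call a fit \emph{$\xi$-accurate} if its result $\theta'$ satisfies
\begin{equation}\label{eq:acc}
S(\theta')\le S(\theta^\circ)+\xi,\qquad \xi\ge0.
\end{equation}
Exact fits satisfy this with $\xi=0$ for every $\theta^\circ$, including a global minimizer of $\cL$. One may also take for $\theta^\circ$ the network that conventional all-force training would have returned.

The probes enter the analysis only through the condition
\begin{equation}\label{eq:cond}
\big|Q(\Delta)-\|\Delta\|^2\big|\le\delta\|\Delta\|^2+\eta
\end{equation}
for all $\Delta=P(\theta)-P(\theta')$ with $\theta,\theta'\in\Theta$. The energies are exact in $Q$, so it is enough to check this condition for the force part. We write $[u]_+=\max(u,0)$.

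\subsection{Sampled structures}

Let us first consider geometries drawn from a distribution. Nothing is assumed about the reference values, which may be noisy or impossible to fit.

\begin{theorem}\label{thm:main}
Let the activation functions be real analytic and $\Theta$ compact. Let the $n$ geometries be independent samples from a distribution under which the number of atoms, the descriptors and their Jacobians are bounded. There is a constant $\chi$, depending only on the architecture, $\Theta$ and this distribution, with the following property. For every $K\ge1$ and $\delta\in(0,1/7)$, with probability at least
\begin{equation}\label{eq:prob}
1-\frac{\chi}{n}\Big(1+\frac{3}{K\delta^2}\Big)
\end{equation}
over the geometries and probes, the output after $T$ $\xi$-accurate fits has a loss satisfying
\begin{equation}\label{eq:main}
\cL_\text{out}\le\cL(\theta^\circ)+\xi+\rho^T\big[\cL(\theta_0)-\cL(\theta^\circ)\big]_+,
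\end{equation}
where $\rho=4\delta/(1-3\delta)$. This holds simultaneously for all labels, $w_E$, $w_F$, $h$, $\theta_0$, $\theta^\circ$ and $T$.
\end{theorem}

A single probe per structure is thus sufficient for large $n$. With $K=1$ and $\delta=1/11$, the bound on the gap halves with every fit, and the failure probability is $O(1/n)$. With $K=1$ and $\delta=n^{-1/2}\ln n$, the failure probability still tends to zero and $\rho=O(n^{-1/2}\ln n)$. The theorem covers tanh networks of any fixed width and depth.

The proof has two parts. The first is deterministic and uses no property of the model class.

\begin{lemma}\label{lem:two}
If Eq.~\eqref{eq:cond} holds with $\delta<1/7$ and the fits are $\xi$-accurate, then Eq.~\eqref{eq:main} holds with $\xi$ replaced by $\xi+2\eta$.
\end{lemma}

\begin{proof}
Define $\delta'=2\delta/(1+\delta)<1/4$ and
\begin{align*}
e_t&=\cL(\theta_t)-\cL(\theta^\circ)-\xi-2\eta,\\
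d_t&=\|P(\theta_{t+1})-P(\theta_t)\|^2 .
\end{align*}
By Eqs.~\eqref{eq:expand} and \eqref{eq:S}, the fit anchored at $\theta_t$ has
\[
S(\theta)+\cL(\theta_t)=\cL(\theta)+\omega Q(\Delta)-\|\Delta\|^2 .
\]
Since $\omega=1/(1+\delta)$, Eq.~\eqref{eq:cond} gives
\[
-\delta'\|\Delta\|^2-\eta\le\omega Q(\Delta)-\|\Delta\|^2\le\eta .
\]
Using the lower bound at $\theta_{t+1}$ and the upper bound at $\theta^\circ$ in Eq.~\eqref{eq:acc}, we obtain
\begin{equation}\label{eq:step}
e_{t+1}\le\delta' d_t .
\end{equation}
By Eq.~\eqref{eq:amb}, the loss of the committee $\{\theta_t,\theta_{t+1}\}$ is
\[
\cL(\theta^\circ)+\xi+2\eta+\tfrac12(e_t+e_{t+1})-\tfrac14d_t .
\]
If $d_t\ge2(e_t+e_{t+1})$ for some $t<T$, this committee satisfies the claimed bound. Otherwise, Eq.~\eqref{eq:step} gives $e_{t+1}\le2\delta'(e_t+e_{t+1})$ for every $t<T$. As $2\delta'/(1-2\delta')=\rho$, it follows that $e_T\le\rho^Te_0$, and $\theta_T$ satisfies the bound.
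\end{proof}

In words, either the gap contracts or two consecutive networks disagree so much that their average already matches the optimum. Condition~\eqref{eq:cond} alone would not suffice without the averaging. To see this, take $y=0$, $h=0$ and three possible predictions, $(0,1)$ and $(\pm a,0)$ with $a^2=1+3\delta'$. Let $Q(\Delta)=(1-\delta)\Delta_1^2+(1+\delta)\Delta_2^2$. From the anchor $(a,0)$, the values of $S+a^2$ are $a^2$ at the anchor, $1-\delta'a^2$ at the optimum $(0,1)$, and $a^2(1-4\delta')$ at $(-a,0)$. The last value is the smallest, so the iterates alternate forever with an excess loss of $3\delta'$.

The second part shows that $\eta=0$. This is not evident, because the difference between two networks could be concentrated on a few structures and be orthogonal to their probes. Analyticity excludes this. The underlying finiteness principle is classical: it is the basis of the Bautin ideal method for analytic families\cite{roytwarf,yomdin} and is also used in singular learning theory.\cite{watanabe} Stable sampling of tanh networks on compact sets of regular parameters was recently proved by Grohs and Trödler.\cite{grohs} We need a statement that includes singular parameters and the probes, so we give a full proof.

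\begin{lemma}\label{lem:analytic}
Under the assumptions of Theorem~\ref{thm:main}, there is a constant $\chi$ such that, with probability at least that in Eq.~\eqref{eq:prob}, condition~\eqref{eq:cond} holds with $\eta=0$ and
\begin{equation}\label{eq:test}
\Ex_X|\Delta\mathbf{F}(X)|^2\le\frac2n\sum_s|\Delta\mathbf{F}_s|^2
\end{equation}
for all pairs of networks in $\Theta$. Here $X$ is a new geometry from the same distribution.
\end{lemma}

\begin{proof}
\emph{Step 1: a Hilbert space.} Write $z=(\theta,\theta')$, and let $Y_l(z)$ be component $l$ of $\mathbf{F}(X;\theta)-\mathbf{F}(X;\theta')$. The map $(\sigma,\theta)\mapsto\nabla_\sigma E_\text{at}$ is real analytic, so it has a bounded holomorphic extension to a complex neighborhood of any compact set. By Eq.~\eqref{eq:model} and the boundedness assumptions, all the $Y_l$ are holomorphic and uniformly bounded on one bounded open set $U\subset\mathbb{C}^{2p}$ containing $\Theta\times\Theta$.

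Let $\mathcal{H}$ be the separable Hilbert space of square-integrable holomorphic functions on $U$. Point evaluation is continuous on it, so $\psi(z)=\langle\psi,\kappa_z\rangle$ for some $\kappa_z\in\mathcal{H}$. There is a constant $M$ with $\sum_l\|Y_l\|^2\le M^2$ for all $X$. Define the positive operator
\[
C=\Ex_X\sum_lY_l\otimes Y_l,\qquad (Y\otimes Y)\psi=\langle\psi,Y\rangle Y,
\]
and set
\[
q(z)=\langle C\kappa_z,\kappa_z\rangle=\Ex_X\sum_l|Y_l(z)|^2 .
\]
Let $\cB$ be the closure of the range of $C$, and $\Pi$ the orthogonal projector onto it. Almost surely each $Y_l$ is orthogonal to every vector of a countable basis of $\ker C$, and hence lies in $\cB$.

\emph{Step 2: a uniform inequality.} We claim that there is a constant $C_0>0$ with
\begin{equation}\label{eq:key}
\|\Pi\kappa_z\|^2\le C_0\,q(z)\quad\text{for all }z\in\Theta\times\Theta .
\end{equation}
By compactness, it suffices to prove this near each point $z_0$.

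The ring of germs of holomorphic functions at $z_0$ is Noetherian.\cite{hormander} The ideal generated by the germs of all elements of $\cB$ is therefore generated by finitely many of them, $\psi_1,\dots,\psi_J\in\cB$. Put $G(z)=\sum_j|\psi_j(z)|$. Each $\psi\in\cB$ is, near $z_0$, a combination of the $\psi_j$ with holomorphic coefficients. It thus belongs to one of the sets
\[
\cB_\ell=\{\psi\in\cB:\ |\psi(z)|\le\ell\,G(z)\text{ for }z\in U,\ |z-z_0|<1/\ell\},
\]
with $\ell=1,2,\dots$. These sets are closed, convex and symmetric. By the Baire category theorem one of them has an interior point in $\cB$, and so contains a ball centered at the origin. Consequently, there are a constant $A>0$ and a neighborhood of $z_0$ on which
\begin{equation}\label{eq:baire}
|\psi(z)|\le A\|\psi\|\,G(z)\quad\text{for all }\psi\in\cB .
\end{equation}

Choose $\phi_j\in\mathcal{H}$ with $\sum_j\|\psi_j-C\phi_j\|\le1/(2A)$. Applying Eq.~\eqref{eq:baire} to each $\psi_j-C\phi_j$ gives $G(z)\le\sum_j|(C\phi_j)(z)|+G(z)/2$. The Cauchy-Schwarz inequality for $C$ then yields
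\[
G(z)\le2\sum_j|\langle C\phi_j,\kappa_z\rangle|\le2\sqrt{q(z)}\sum_j\langle C\phi_j,\phi_j\rangle^{1/2}.
\]
Finally, take $\psi=\Pi\kappa_z$ in Eq.~\eqref{eq:baire}. Since $\psi(z)=\|\Pi\kappa_z\|^2$, we get $\|\Pi\kappa_z\|\le AG(z)$, and Eq.~\eqref{eq:key} follows.

\emph{Step 3: sampling.} Let $Y_{sl}$ be the functions belonging to structure $s$, and let $W_{sk}=\sum_l(\mathbf{v}_{sk})_lY_{sl}$. Define
\[
C_n=\frac1n\sum_{s,l}Y_{sl}\otimes Y_{sl},\qquad
\hat C=\frac1{nK}\sum_{s,k}W_{sk}\otimes W_{sk}.
\]
Then $w_F\langle C_n\kappa_z,\kappa_z\rangle$ and $w_F\langle\hat C\kappa_z,\kappa_z\rangle$ are the force parts of $\|\Delta\|^2$ and $Q(\Delta)$.

The operator $C_n$ is an average of independent terms with mean $C$. Given the geometries, $\hat C$ is an average of independent terms and has mean $C_n$. If $\Gamma$ is the real part of the Gram matrix of the $Y_{sl}$, then, given the geometries,
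\[
\Ex\|W_{sk}\|^4=(\tr\Gamma)^2+2\tr\Gamma^2\le3M^4 .
\]
In the Hilbert-Schmidt norm we therefore have
\[
\Ex\|C_n-C\|^2\le\frac{M^4}{n},\qquad \Ex\|\hat C-C_n\|^2\le\frac{3M^4}{nK}.
\]
Set $\chi=4C_0^2M^4$. By Markov's inequality, with probability at least that in Eq.~\eqref{eq:prob},
\[
\|C_n-C\|\le\frac1{2C_0},\qquad\|\hat C-C_n\|\le\frac{\delta}{2C_0}.
\]
All three operators vanish on the orthogonal complement of $\cB$, so $\kappa_z$ may be replaced by $\Pi\kappa_z$ in their quadratic forms. By Eq.~\eqref{eq:key}, the first bound gives $\langle C_n\kappa_z,\kappa_z\rangle\ge q(z)/2$, which is Eq.~\eqref{eq:test}. The second gives
\[
|\langle(\hat C-C_n)\kappa_z,\kappa_z\rangle|\le\frac{\delta}{2}q(z)\le\delta\langle C_n\kappa_z,\kappa_z\rangle ,
\]
which implies Eq.~\eqref{eq:cond} with $\eta=0$.
\end{proof}

The event in Lemma~\ref{lem:analytic} involves only the geometries and the probes. Combining it with Lemma~\ref{lem:two} proves Theorem~\ref{thm:main}.

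When the minimum is well separated, a single network suffices, and it also reproduces the all-force fit on unseen structures.

\begin{corollary}\label{cor:single}
Suppose that the event of Lemma~\ref{lem:analytic} holds and the fits are exact. Suppose also that $\cL(\theta)-\cL(\theta^\circ)\ge\gamma\|P(\theta)-P(\theta^\circ)\|^2$ on $\Theta$, for some $\gamma>4\delta'$. Then, with $\rho_\gamma=2\delta'/(\gamma-2\delta')<1$,
\[
\Ex_X|\mathbf{F}(X;\theta_T)-\mathbf{F}(X;\theta^\circ)|^2\le\frac{2\rho_\gamma^T}{\gamma w_F}\big[\cL(\theta_0)-\cL(\theta^\circ)\big].
\]
\end{corollary}

\begin{proof}
The hypothesis and the triangle inequality give $d_t\le2(e_t+e_{t+1})/\gamma$. With Eq.~\eqref{eq:step}, this implies $e_{t+1}\le\rho_\gamma e_t$. Hence $\|P(\theta_T)-P(\theta^\circ)\|^2\le\rho_\gamma^Te_0/\gamma$, and Eq.~\eqref{eq:test} concludes the proof.
\end{proof}

Two further properties hold for purely local optimizers. First, for differentiable $h$, the gradients of $S$ and $\cL$ coincide at the anchor whatever the probes, because $\omega Q(\Delta)-\|\Delta\|^2$ is quadratic in $\Delta$. The anchor is thus stationary for its own fit exactly when it is stationary for the all-force loss. Second, if $\eta=0$ and one uses $\omega=1/(1-\delta)$ instead, then $S(\theta)\ge\cL(\theta)-\cL(\theta_a)$ on all of $\Theta$. Any decrease of $S$ from its value at the anchor then lowers the all-force loss by at least the same amount.

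\subsection{Arbitrary data sets}

Let us now drop analyticity and random sampling, and make all constants explicit. We take $\Theta$ to be finite, as it is on a computer: weights with $b$ bits give $|\Theta|\le2^{bp}$. For a failure probability $\beta\in(0,1)$, let $x=\ln(|\Theta|^2/\beta)$.

We call a pair of networks \emph{localized} if their force difference is nonzero and is spread over few structures, in the sense that
\begin{equation}\label{eq:neff}
n_\text{eff}=\frac{\sum_s|\Delta\mathbf{F}_s|^2}{\max_s|\Delta\mathbf{F}_s|^2}<\frac{9x}{K\delta^2}.
\end{equation}
Let $B^2$ be the largest value of $w_F|\Delta\mathbf{F}_s|^2$ over all localized pairs and all structures, with $B=0$ if no pair is localized.

\begin{lemma}\label{lem:finite}
For any data set and $\delta\in(0,1)$, with probability at least $1-\beta$ over the probes, Eq.~\eqref{eq:cond} holds with
\[
\eta=\Big(2+\frac1\delta\Big)\frac{xB^2}{Kn}.
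\]
\end{lemma}

\begin{proof}
We use the following bound of Laurent and Massart.\cite{laurent} For independent standard Gaussians $\gamma_j$ and $a_j\ge0$, the sum $\sum_ja_j(\gamma_j^2-1)$ exceeds $2\|a\|_2\sqrt x+2\|a\|_\infty x$ in absolute value with probability at most $2e^{-x}$.

Fix a pair of networks, and set $q_s=w_F|\Delta\mathbf{F}_s|^2/n$, $H=\sum_sq_s$ and $u=x\max_sq_s/K$. The difference $Q(\Delta)-\|\Delta\|^2$ is a sum of the above form, in which each coefficient $q_s/K$ appears $K$ times. Except with probability $2e^{-x}$,
\[
\big|Q(\Delta)-\|\Delta\|^2\big|\le2\sqrt{uH}+2u .
\]
If the pair is not localized, then $u\le\delta^2H/9$ and the right side is at most $\delta H$. If it is localized, then $u\le xB^2/(Kn)$, and we use $2\sqrt{uH}\le\delta H+u/\delta$. Since $H\le\|\Delta\|^2$, a union bound over the at most $|\Theta|^2/2$ pairs completes the proof.
\end{proof}

Together with Lemma~\ref{lem:two}, this gives an explicit version of Theorem~\ref{thm:main} with an additional error $2\eta$. That error can be made arbitrarily small without more probes, by using a larger committee and refitting one member at a time. The objective below is the Q-aggregation functional.\cite{dai} Its use with member replacements is in the spirit of regularized local search for sparse optimization.\cite{axiotis}

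For $m\ge2$ members, all initially equal to $\theta_0$, set
\[
\nu=\frac3{m+3},\qquad\omega=\frac{9}{2(m+3)},\qquad\Phi=\cL_c+\nu V,
\]
where $\cL_c$ is the committee loss and $V$ is defined in Eq.~\eqref{eq:amb}. In each round, we pick a member $j$ uniformly at random. We perform the fit of Eq.~\eqref{eq:S} with anchor $\theta_j$, and with $r$ replaced by
\[
r_j=(1-\nu)\bar P+\nu P_j-y .
\]
The result replaces $\theta_j$ unless this would increase $\Phi$. After $T$ rounds, we return the committee with the lowest $\cL_c$ encountered. A round needs two passes through the structures, one to project the Jacobians on $r_j$ and one to evaluate the result. The step cost is unchanged, and storing the forces of the members adds $O(m)$ numbers per atom.

\begin{theorem}\label{thm:committee}
Consider any data set and any finite $\Theta$, and define $B$ with $\delta=1/9$. Let
\[
\varphi=\xi+\frac{99\,xB^2}{(m+3)Kn}.
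\]
With probability at least $1-\beta$ over the probes, $T$ rounds of $\xi$-accurate fits give
\[
\Ex\big[\cL_\text{out}-\cL(\theta^\circ)-\varphi\big]_+\le e^{-T/(3m)}\big[\cL(\theta_0)-\cL(\theta^\circ)\big]_+ ,
\]
where the expectation is over the choice of members.
\end{theorem}

\begin{proof}
We work on the event of Lemma~\ref{lem:finite}, for which $\eta=11xB^2/(Kn)$ and $\varphi=\xi+2\omega\eta$. By Eq.~\eqref{eq:amb},
\[
\Phi=(1-\nu)\|\bar P-y\|^2+\frac\nu m\sum_j\|P_j-y\|^2+\bar h .
\]
Replacing $\theta_j$ by $\theta'$, with $\Delta=P(\theta')-P_j$, changes $\Phi$ to a value $\Phi'$ with
\[
m(\Phi'-\Phi)=2\langle r_j,\Delta\rangle+c\|\Delta\|^2+h(\theta')-h(\theta_j),
\]
where $c=\nu+(1-\nu)/m=8\omega/9$.

Equation~\eqref{eq:cond} gives $c\|\Delta\|^2\le\omega Q(\Delta)+\omega\eta$. The right side above is therefore at most $S(\theta')+\omega\eta\le S(\theta^\circ)+\xi+\omega\eta$. Applying the other half of Eq.~\eqref{eq:cond} to $\Delta_j=P(\theta^\circ)-P_j$, we find $m(\Phi-\Phi')\ge G_j$, where
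\[
G_j=-2\langle r_j,\Delta_j\rangle-\frac{5\|\Delta_j\|^2}{m+3}-h(\theta^\circ)+h(\theta_j)-\varphi .
\]
Because increases are rejected, $\Phi$ decreases by at least $[G_j]_+/m$.

Next we average over $j$. With $u=P(\theta^\circ)-\bar P$ and $\zeta_j=P_j-\bar P$, we have $\Delta_j=u-\zeta_j$ and $r_j=\bar P-y+\nu\zeta_j$. The $\zeta_j$ sum to zero, so
\begin{align*}
\overline{\langle r_j,\Delta_j\rangle}&=\langle\bar P-y,u\rangle-\nu V,\\
\overline{\|\Delta_j\|^2}&=\|u\|^2+V .
\end{align*}
Moreover, $2\langle\bar P-y,u\rangle+h(\theta^\circ)-\bar h=\cL(\theta^\circ)-\cL_c-\|u\|^2$. Writing $a=\cL_c-\cL(\theta^\circ)-\varphi$ and using $m\ge2$, we obtain
\[
\bar G=a+\Big(1-\frac5{m+3}\Big)\|u\|^2+\frac{V}{m+3}\ge a+\frac{\nu V}3 .
\]
Let $\Psi=a+\nu V=\Phi-\cL(\theta^\circ)-\varphi$. If $a>0$, then $\Psi>0$ and $\bar G\ge\Psi/3$.

In that case $[\Psi]_+$ decreases by at least $\min([G_j]_+/m,\Psi)$, and the average of this quantity over $j$ is at least $\Psi/(3m)$. Indeed, if some $G_j\ge m\Psi$, that term alone contributes $\Psi/m$. Otherwise the average is at least $\bar G/m$.

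Define $\Lambda_t$ as the value of $\Psi$ after round $t$ if $a>0$ has held for all committees up to that point, and as zero otherwise. We have shown that $\Ex\Lambda_{t+1}\le(1-1/(3m))\,\Ex\Lambda_t$. Since $V=0$ initially, $\Lambda_0\le[\cL(\theta_0)-\cL(\theta^\circ)]_+$. Finally, $a\le\Psi$ implies $[\cL_\text{out}-\cL(\theta^\circ)-\varphi]_+\le\Lambda_T$.
\end{proof}

Hence, on any data set and already with $K=1$, exact fits approach the global all-force optimum as closely as desired when $m$ and $T$ are increased.

\section{Comparison with existing schemes}

\subsection{Training on a subset of the forces}

No rule that leaves a fixed share of the labels unread can converge in this way. Consider a one-parameter linear potential in which $\theta$ is the bond force of a dimer, and whose energy vanishes at that geometry. Let the $n$ force labels $y_s$ be independent Gaussians with variance $\varsigma^2$, and let the loss be $n^{-1}\sum_s(\theta-y_s)^2$. The excess loss of an estimate $\hat\theta$ is $(\hat\theta-\bar y)^2$, where $\bar y$ is the mean of all labels.

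Fitting a random fraction $f$ of the structures gives the familiar sampling variance
\[
\Ex(\hat\theta-\bar y)^2=\frac{1-f}{f}\,\frac{\varsigma^2}{n}.
\]
For any other rule that reads $fn$ labels, even adaptively, $\bar y$ remains Gaussian with variance $(1-f)\varsigma^2/n$ given what has been read. The excess is then of order $1/n$ with constant probability for every fixed $f<1$. By Theorem~\ref{thm:main}, three exact anchored fits with one probe reduce the gap by a factor $O(n^{-3/2}\ln^3n)$. Each further fit reduces it again at no additional cost in memory.

\subsection{Computational resources}

\begin{table}
\caption{Numbers stored per atom, and operations per atom in a training step, for descriptors of size $D$, $Z$ neighbors and $p$ weights. Terms $O(1)$ in the storage are omitted. The entries are operation counts and not measurements.}
\label{tab:cost}
\begin{ruledtabular}
\begin{tabular}{llll}
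Scheme & Storage & Step cost & Forces used\\
\hline
Energy only & $D$ & $O(p)$ & none\\
Stored Jacobians & $D(1+3fZ)$ & $O(p+fZD)$ & fraction $f$\\
Recomputed & $D$ & $\Omega(p+Z)$ & all\\
Anchored & $(K+2)D$ & $O(p+KD)$ & all\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:cost} summarizes the costs. As an illustration, take $D=48$, as in the titanium dioxide model of ænet-PyTorch,\cite{aenetpt} and $Z=90$. Stored Jacobians require $1344$ numbers per atom for $f=0.1$, $2640$ for $f=0.2$, and $13008$ for $f=1$. Anchored training with $K=1$ requires $144$ and uses every force. Recomputing the derivatives also avoids the storage, but traverses the neighbor lists in every epoch, whereas the scheme of Sec.~\ref{sec:impl} does so $T+1$ times after the setup.

\subsection{Scope of the guarantees}

Theorems~\ref{thm:main} and \ref{thm:committee} reduce force training to cheaper fits. They do not bound the number of optimizer steps within a fit, and so do not by themselves imply a shorter wall-clock time. Apart from Corollary~\ref{cor:single}, they concern the training loss.

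The proof of Lemma~\ref{lem:analytic} gives no numerical value for $\chi$, and the constants of Lemma~\ref{lem:finite} are large. For two $48-15-15-1$ networks with 32-bit weights and $\delta=1/11$, excluding localized pairs through Eq.~\eqref{eq:neff} requires $Kn_\text{eff}\gtrsim10^8$. We therefore do not certify that one probe is enough for data sets of about $10^4$ structures. The appropriate $K$ in that regime has to be found by testing, for which each refresh supplies the exact loss.

Finally, the cost savings rely on fixed descriptors and do not extend to message-passing networks.

\section{Conclusions}

Training on a fraction of the forces is usually accepted as the price of precomputed descriptors. We have shown that, for large data sets, this compromise can be avoided. One stored directional derivative per atom carries all the reference forces exactly, and a second, random one provides enough information on the curvature of the loss.

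For analytic networks, a logarithmic number of accurate fits with the step cost of energy training reaches the global all-force optimum to any prescribed precision, with an output of at most two networks. For arbitrary data sets and activations, a committee of $m$ networks does so up to an explicit error of order $1/m$. Implementing the scheme and measuring how many probes and fits are needed on existing databases are the natural next steps.

\section*{Data availability}

No data or code were generated for this work.

\end{document}
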